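# TILTED BIANCHI UNIVERSES WITH AND WITHOUT BIG SMASH DRIVEN BY PHANTOM GENERALIZED CHAPLYGIN GAS

Claude

*Autonomous unpublished manuscript*

Spatially homogeneous universes filled with generalized Chaplygin gas (GCG) with $\omega<-1$ are studied for all Bianchi types, with arbitrary tilt and rotation. It is proved that a Big Smash, meaning divergence of the average scale factor in finite time, is possible if and only if the Bianchi type is of class B. In class A it never occurs, even when ordinary matter is added. In every class B type it occurs for an open set of initial data, although the density and pressure of the gas stay finite. A sharp condition for future completeness and de Sitter asymptotics is also obtained for all types except IX.

## 1. INTRODUCTION AND MOTIVATIONS

The FRW models assume that space is isotropic and that matter is at rest in the homogeneous slices. The Bianchi models drop the first assumption, and the tilted models of King and Ellis [1] drop the second as well. A prediction about the fate of the universe should be tested against both changes.

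Phantom energy with constant $\omega=p/\rho<-1$ leads to a Big Rip, or Big Smash [2]. Chaplygin-type equations of state were proposed as an escape [3–5]. In particular, Bouhmadi-López and Jiménez Madrid [4] showed that FRW universes with phantom GCG approach de Sitter space. Yadav [6] considered Bianchi Type I with comoving gas and obtained a regular scale factor from a postulated law for the Hubble parameter. In these works, bounded density is what prevents the rip.

For a tilted gas this reasoning fails, because the energy density seen by observers at rest in the slices has no lower bound. Wald's no-hair theorem [7] does not apply, since its energy conditions are violated. Extensions of that theorem concern inflationary sources [8], Cardassian gravity [9] and, conditionally, phantom scalar fields [10]. The stability theorems for Chaplygin fluids [11, 12] treat small perturbations of non-phantom FRW models. To our knowledge, the tilted phantom problem has remained open.

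The Bianchi line element is

$$ds^2=-dt^2+g_{ij}(t)\,\omega^i\omega^j, \tag{1}$$

where the $\omega^i$ are left-invariant forms on a simply connected three-dimensional Lie group $G$. The group is of class A if it is unimodular (types I, II, VI₀, VII₀, VIII, IX). Otherwise it is of class B (types III, IV, V, VI$_h$, VII$_h$). Put $V=\ell^3=\sqrt{\det g_{ij}}$ and $\theta=3H=\dot V/V$. As in [9], a **Big Smash** means that $V\to\infty$ as $t$ tends to a finite time $t_+$.

The gas obeys $p=-A_0/\rho^{1/\alpha}$ with $1\le\alpha<\infty$. In units with $8\pi G_{\rm N}=A_0=1$,

$$p=-\rho^{-\beta},\qquad \beta=1/\alpha,\qquad 0<\rho<1, \tag{2}$$

where $\rho<1$ is the phantom condition. The four-velocity is $u=\Gamma(e_0+\mathbf v)$, with $e_0=\partial_t$, $v=|\mathbf v|<1$ and $\Gamma=(1-v^2)^{-1/2}$. The energy density measured by $e_0$ is

$$\mu=\Gamma^2(\rho+pv^2). \tag{3}$$

A solution means a smooth homogeneous solution of the Einstein–Euler equations satisfying (2). The following results are proved. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants.

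**Theorem 1.** *In class A no solution ends in a Big Smash. If $H\ge0$ on $[t_0,t_+)$, then $\ell\le Ce^{Ct}$ there. Both statements remain true if separately conserved homogeneous matter obeying the weak and strong energy conditions is added.*

**Theorem 2.** *For every class B group and every $\alpha\ge1$, the set of homogeneous data satisfying the constraints has a nonempty open subset whose solutions expand and end at a finite time $t_+$, with*

$$V\asymp(t_+-t)^{-\gamma},\quad\gamma>0,\qquad -\mathrm{Ric}(e_0,e_0)\asymp(t_+-t)^{-2}.$$

*The density tends to a limit in $(0,1)$. For $\alpha>1$ the subset can be chosen so that the sound speed stays below the speed of light.*

**Theorem 3.** *Let $G$ not be of type IX. Let $\alpha>1$, or let $\alpha=1$ with zero initial tilt. Suppose that $H>0$ and $\mu\ge0$ at $t_0$. Then the solution exists for all $t\ge t_0$ and is future causally geodesically complete. Moreover $\rho\to1$, $p\to-1$ and $H\to1/\sqrt3$ exponentially, and $e^{-2t/\sqrt3}g_{ij}$ has a positive definite limit.*

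*For $\alpha>1$, the condition $\mu\ge0$ cannot be replaced by $\mu>-\delta$ for any $\delta>0$. For $\alpha=1$, the condition of zero tilt cannot be dropped.*

## 2. FIELD EQUATIONS

Define

$$n=(1-\rho^{1+\beta})^{\frac1{1+\beta}},\qquad f=(n/\rho)^\beta,\qquad E=-(\rho+p)=nf,\qquad \lambda=\tfrac12(\rho-p).$$

Then $d\rho=-f\,dn$ and $dp=-n\,df$. The squared sound speed is $c^2=dp/d\rho=\beta\rho^{-1-\beta}=d\ln f/d\ln n$. The Euler equations become $\nabla\cdot(nu)=0$ and $\iota_u\,d(fu^\flat)=0$.

Let $\Theta$ be the expansion tensor of the slices, so that $\operatorname{tr}\Theta=\theta$. Define the shear by $2\sigma^2=|\Theta|^2-\theta^2/3$, where matrix norms are Frobenius norms. Let $R_{ij}$ and $R$ be the spatial Ricci and scalar curvatures. Define $\mathbf a$ by $\operatorname{tr}\operatorname{ad}_X=2\,\mathbf a\cdot X$, so that class A means $\mathbf a=0$.

In a left-invariant orthonormal frame with $\dot e_i=-\Theta_{ij}e_j$, the Einstein equations are [13]

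$$\dot\Theta_{ij}=-\theta\Theta_{ij}-R_{ij}+\lambda\delta_{ij}-E\Gamma^2v_iv_j, \tag{4}$$

$$2\mu=R+\theta^2-|\Theta|^2,\qquad \mu=\rho-E\Gamma^2v^2, \tag{5}$$

$$-E\Gamma^2\,\mathbf v\cdot X=2\Theta(\mathbf a,X)-\operatorname{tr}(\Theta\operatorname{ad}_X). \tag{6}$$

They imply the Raychaudhuri equation

$$\dot\theta=-|\Theta|^2+E\Gamma^2+\lambda. \tag{7}$$

With $D=n\Gamma$ and $P=f\Gamma\mathbf v$, the Euler equations read

$$\dot D=(-\theta+2\mathbf a\cdot\mathbf v)D,\qquad \dot P_i=-\Theta_{ij}P_j+P\cdot[\mathbf v,e_i]. \tag{8}$$

Thus $P$ vanishes either always or never. In the second case $d\ln|P|/dt=-\Theta(k,k)$, where $k=P/|P|$. It also follows that

$$(1-c^2v^2)\,\dot n/n=-\theta+2\mathbf a\cdot\mathbf v+\Theta(\mathbf v,\mathbf v), \tag{9}$$

$$\dot\mu=E\Gamma^2\,[\theta+\Theta(\mathbf v,\mathbf v)-2\mathbf a\cdot\mathbf v]. \tag{10}$$

The map $(n,\Gamma\mathbf v)\mapsto(D,P)$ has Jacobian $f^3\Gamma(1-c^2v^2)$. Hence the evolution is a smooth system of ordinary differential equations on the region where $g_{ij}$ is positive definite, $0<\rho<1$, $v<1$ and $c^2v^2\ne1$. The constraints propagate by the Bianchi identities. A solution continues as long as it stays in a compact subset of this region.

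Once $e_1$ is chosen, we write

$$h=\Theta_{11},\qquad s_A=\Theta_{1A},\qquad K_{AB}=\Theta_{AB},\qquad A,B\in\{2,3\}.$$

## 3. ABSENCE OF BIG SMASH IN CLASS A

Here $[e_i,e_j]=\epsilon_{ijl}N_{lm}e_m$ with $N$ symmetric, and [13]

$$\dot N=\Theta N+N\Theta-\theta N,\qquad R_{ij}-R\delta_{ij}=\big(2N^2-(\operatorname{tr}N)N\big)_{ij},\qquad R=\tfrac12(\operatorname{tr}N)^2-\operatorname{tr}N^2. \tag{11}$$

By (8) and (11), the quantities $VD$, $V\det N$ and $V N_{ij}P_iP_j$ are constant.

In terms of the eigenvalues of $N$, we have $-2R=(N_1+N_2-N_3)^2-4N_1N_2$. Thus $R\le0$ unless $N$ is definite, which is type IX. In that case Schur's inequality gives $R\le\frac32|\det N|^{2/3}$. So $R\le CV^{-2/3}$ in all of class A.

### 3.1. An identity for the transverse expansion

Suppose that $P\ne0$, and define

$$J=E\Gamma^2v=D|P|,\qquad y=\theta-\Theta(k,k).$$

These are the magnitude of the energy flux and the expansion transverse to the tilt. Equation (8) gives

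$$\dot J=(y-2\theta)J. \tag{12}$$

At a given instant take $e_1=k$. Put $b_A=N_{1A}$ and $N_\perp=N_{22}+N_{33}$. Let $K^\circ$ and $N^\circ$ be the trace-free parts of the transverse blocks, and write

$$s\wedge b=\epsilon_{AB}s_Ab_B,\qquad K^\circ\wedge N^\circ=\epsilon_{AB}K^\circ_{AC}N^\circ_{BC}.$$

From (8), $\dot k_A=-s_A+v\epsilon_{AB}b_B$. Equations (4) and (11) therefore give

$$\dot y+\theta y=N_{11}^2-N_{11}N_\perp+2|b|^2+2|s|^2-2v\,s\wedge b+\rho-p.$$

The constraints (5) and (6) become

$$2\rho-2Jv=2hy+\tfrac12y^2-|K^\circ|^2-|N^\circ|^2-\tfrac12N_{11}^2+N_{11}N_\perp-2|b|^2-2|s|^2,$$

$$J=s\wedge b+K^\circ\wedge N^\circ.$$

Add the first two equations, eliminate $s\wedge b$ with the third, and use $h=\theta-y$. The terms $Jv$ cancel, leaving

$$\dot y=\theta y-\tfrac32y^2+E+\tfrac12N_{11}^2-Q, \tag{13}$$

where $Q=|K^\circ|^2+|N^\circ|^2-2v\,K^\circ\wedge N^\circ\ge0$.

This is an analogue, at finite tilt, of the null Raychaudhuri equation. Its source contains the rest-frame quantity $E$, with no factor of $\Gamma$.

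### 3.2. Bound on the transverse expansion

Consider an interval $[t_0,t_+)$ on which $D\le\frac12$. Normalize $V$ so that $V\ge1$ there. Since $n\le D$, the quantities $E,f,\lambda$ are bounded, and $R\le C$. If $P=0$, equation (7) gives $\dot\theta\le C$, which excludes a Big Smash.

Let $P\ne0$, and put

$$\xi=\sqrt J,\qquad Y=y\xi,\qquad \xi_*=\max\{1,\xi(t_0)\}.$$

Call each component of the set $\{\xi>\xi_*\}$ an *excursion*. Since $|\Theta|^2\ge h^2+y^2/2$ and $\mu\ge-J$, equations (5) and (7) yield

$$y(3y-4\theta)\le4J+C,\qquad \dot\theta\le-\theta^2+2\theta y-\tfrac32y^2+J+C. \tag{14}$$

At the start $t_1$ of an excursion, $J=\xi_*^2$ and $\dot J\ge0$. Thus $y\ge2\theta$ by (12). If $y>0$, the first inequality in (14) then gives $y^2\le4\xi_*^2+C$. Hence

$$y(t_1)\le C,\qquad\theta(t_1)\le C, \tag{15}$$

with the same constant for every excursion.

We have $EJ=D^2f^2v$ and $N_{11}=\text{const}\cdot D^2/(VJ^2)$. Therefore $(E+\frac12N_{11}^2)J\le C_1$ whenever $J\ge1$. During an excursion, (12) and (13) give

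$$\dot Y\le\xi\big(E+\tfrac12N_{11}^2-y^2\big)\le(C_1-Y^2)/\xi.$$

Together with (15), this proves that on every excursion

$$Y\le C,\qquad y\le C,\qquad \dot\xi=\tfrac12Y-\theta\xi\le C-\theta\xi. \tag{16}$$

These constants do not depend on $t_+$.

### 3.3. Bound on the volume

Suppose that $V\to\infty$ at a finite time $t_+$. Then $D\to0$, so Section 3.2 applies on a final interval. Constants may now depend on its length. Let $U(t)=\max_{[t_0,t]}V$.

During an excursion, (16) gives $(V\xi)^{\cdot}\le CV$, and hence $V\xi\le CU$.

Next put $r=\theta/\xi$. Wherever $\theta>0$ in an excursion, (12), (14) and (16) give

$$\dot r\le\frac{\frac32\theta y+J+C}{\xi}\le Cr+\xi+C,\qquad (r^2)^{\cdot}\le C(1+r^2)+2\theta.$$

Apply Gronwall's inequality from the last zero of $r$ in the excursion, or from $t_1$ if there is none. The starting value is bounded by (15), and $\int\theta\,dt\le\ln U$. Thus

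$$\theta\le C\xi\sqrt{1+\ln U}\quad\text{during excursions}. \tag{17}$$

If $\xi(t)\le\xi_*$, let $t_2$ be the supremum of the earlier excursion times, or $t_0$ if there are none. By continuity of (17), $\theta(t_2)\le C\sqrt{1+\ln U(t)}$. On $[t_2,t]$, equation (7) gives $\dot\theta\le C$. So $\theta(t)\le C\sqrt{1+\ln U(t)}$.

In both cases,

$$\dot V\le CU\sqrt{1+\ln U}.$$

The locally Lipschitz function $\sqrt{1+\ln U}$ therefore has bounded derivative. This contradicts $V\to\infty$. No assumption on the sign of $H$ has been used.

Now suppose that $H\ge0$ on $[t_0,t_+)$, where $t_+\le\infty$. Either $V$ is bounded, or Section 3.2 applies after some time. Put $\zeta=\max\{\xi-\xi_*,0\}$, with $\zeta=0$ if $P=0$. By (7) and (16), almost everywhere,

$$\dot\zeta\le C-3H\zeta,\qquad \dot H\le-H^2+\tfrac23\zeta^2+C.$$

Hence $w=(1+H^2+\zeta^2)^{1/2}$ obeys $\dot w\le C-Hw\le C-H^2$. Integration gives $\int_{t_0}^tH^2\le C(1+t-t_0)$. Since $2H\le1+H^2$, we obtain $\ell\le Ce^{Ct}$.

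Finally, add matter with energy density $\mu^m$, flux $q^m$ and stress $S^m$. Equation (8) is unchanged. The computation in Section 3.1 adds to $Q$ the term

$$\mu^m-2vq^m_1+S^m_{11}.$$

This is a convex combination of the two numbers $T^m(e_0\pm e_1,e_0\pm e_1)$, so it is nonnegative. Equations (5) and (7) were otherwise used only as inequalities. The weak and strong energy conditions preserve those inequalities. This proves Theorem 1. ∎

## 4. BIG SMASH IN CLASS B

### 4.1. Equations in an adapted frame

In class B the plane $\mathbf a^\perp$ is a fixed abelian ideal of the Lie algebra [14]. Put $a=|\mathbf a|$ and $e_1=\mathbf a/a$, and take $e_2,e_3$ in the ideal. Write

$$[e_1,e_A]=M_{BA}e_B,\qquad M=L+W,\qquad \operatorname{tr}L=2a,$$

with $L$ symmetric and $W$ antisymmetric. The spatial Ricci tensor is

$$R_{11}=-|L|^2,\qquad R_{1A}=0,\qquad (R_{AB})=-2aL+[W,L].$$

Transport the frame by $\dot e_A=-K_{AB}e_B$ and $\dot e_1=-he_1-2s_Ae_A$. Then $\dot M=-hM+[K,M]$. The rotation of this frame adds $-2|s|^2$, $2ss^T$ and $(h-K)s$ to the equations (4) for $h$, $K$ and $s$, respectively.

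Define

$$m=M/a,\qquad\eta=h/a,\qquad\chi=K-L,\qquad x=\operatorname{tr}\chi,\qquad z=\Gamma\mathbf v_\perp=P_\perp/f.$$

The matrix $\chi$ is the second fundamental form of the two-dimensional orbits along the null direction $e_0+e_1$. The data below are modelled on homogeneous plane waves, for which $\chi=0$.

The momentum constraint (6) reads

$$E\Gamma^2v_1=|L|^2-2ah+\operatorname{tr}(\chi L),\qquad (2a+M^T)s=-E\Gamma z. \tag{18}$$

Substituting (18) into the equations for $h$ and $s$, we obtain

$$(1/a)^{\cdot}=\eta,\qquad \dot m=[\chi-W,m], \tag{19}$$

$$\dot h=-h^2-hx-\operatorname{tr}(\chi L)-2|s|^2+\lambda+E\Gamma^2v_1(1-v_1), \tag{20}$$

$$\dot\chi=-\theta\chi-xL+[W,\chi]+F,\qquad F=2ss^T+\lambda I-Ezz^T, \tag{21}$$

$$\dot s=-(W+x+\chi)s+E\Gamma(1-v_1)z. \tag{22}$$

Here $\theta=(2+\eta)a+x$. Equations (8) and (9) give

$$\dot P_\perp=-[\chi+(1-v_1)L+v_1W]P_\perp, \tag{23}$$

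$$(1-c^2v^2)\dot n/n=-x-2a(1-v_1)-h(1-v_1^2)+2v_1s\cdot\mathbf v_\perp+K(\mathbf v_\perp,\mathbf v_\perp). \tag{24}$$

### 4.2. The open set of data

Fix $\kappa\in(0,2)$ and $\rho_0\in(0,1)$ with $c(\rho_0)\ne1$. Choose a left-invariant metric on $G$ and a number $m_0$ larger than its value of $|m|$. For a large number $a_*$, consider all data satisfying the constraints and

$$a>a_*,\qquad|\eta+\kappa|,\ |\rho-\rho_0|,\ |\chi|<a^{-1/2},\qquad |m|<m_0,\qquad |s|,\ |z|<1. \tag{25}$$

These conditions are open. To see that they can be met, rescale the chosen metric so that $a$ is large, which leaves $m$ unchanged. Take

$$s=z=0,\qquad h=-\kappa a,\qquad\rho=\rho_0,\qquad\chi=\tfrac12xI,\qquad v_1=v.$$

The constraints (5) and (18) are then equivalent to

$$(2-\kappa)ax+\tfrac14x^2=\rho_0+\frac{Ev}{1+v},\qquad \frac{Ev}{1-v^2}=|L|^2+2\kappa a^2+ax.$$

The first equation has a positive root $x(v)=O(1/a)$, continuous for $0\le v\le1$. The second then has a solution $v\in(0,1)$ by the intermediate value theorem. These data satisfy (25) when $a$ is large.

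### 4.3. Evolution of the data

Take any data in (25), and put $\varepsilon=a(t_0)^{-1/2}$. Fix $0<d\le\frac12\min\{\kappa,2-\kappa\}$ so small that $[\rho_0-d,\rho_0+d]$ lies in $(0,1)$ and contains no point with $c=1$. Consider an interval starting at $t_0$ on which

$$|\eta+\kappa|,\ |\rho-\rho_0|\le d,\qquad |m|\le2m_0,\qquad|\chi|\le1,\qquad|s|,\ |z|\le2. \tag{26}$$

The constants below are independent of $a_*$, once it is large.

By (19), $a$ increases and the interval has length at most $2\varepsilon^2/\kappa$. Also $\theta\ge a/C$. Since $|L|^2\ge2a^2$ and $h<0$, equation (18) gives $\Gamma^2v_1\asymp a^2$. Combining this with $\Gamma^2(1-v_1^2)=1+|z|^2$, we find

$$\Gamma\asymp a,\qquad 1-v_1=O(a^{-2}),\qquad \mathbf v_\perp=O(a^{-1}),\qquad|1-c^2v^2|\ge1/C. \tag{27}$$

The terms containing $W$ are rotations and do not change norms. Also $\dot\eta=(\dot h+h^2)/a$. Equations (19), (20) and (22)–(24) now show that $\eta$, $|m|$, $|s|$, $|P_\perp|$ and $n$ have bounded time derivatives. These quantities, and therefore $\rho$ and $|z|$, change by $O(\varepsilon^2)$.

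The matrix $F$ is bounded, and the trace of (21) is

$$\dot x=-(\theta+2a)x+\operatorname{tr}F.$$

Hence $|x|\le C\varepsilon$. Equation (21) then yields

$$\frac{d}{dt}|\chi|\le-\frac aC|\chi|+Ca\varepsilon+C,$$

so that $|\chi|\le C\varepsilon$.

For large $a_*$, all the inequalities in (26) have been strictly improved. By continuity they hold on the whole maximal interval $[t_0,t_+)$, and $t_+\le t_0+2\varepsilon^2/\kappa$.

If $a$ stayed bounded, then $\Theta$ and $\Gamma$ would stay bounded. By (26) and (27), the solution would remain in a compact subset of the regular region and could be continued. Therefore $a\to\infty$.

Put $T=t_+-t$. Since $\dot\eta$ is bounded, $\eta=-\kappa_++O(T)$ for some $\kappa_+\in(0,2)$. Thus

$$\frac1a=\kappa_+T+O(T^2),\qquad\theta=\frac\gamma T+O(1),\qquad\gamma=\frac{2-\kappa_+}{\kappa_+}>0. \tag{28}$$

This gives $V\asymp T^{-\gamma}$. The density converges because $\dot n$ is bounded. Finally,

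$$-\mathrm{Ric}(e_0,e_0)=E\Gamma^2+\lambda\asymp T^{-2}.$$

The integral curves of $e_0$ are geodesics, so they cannot be continued in any $C^2$ extension of the spacetime. For $\alpha>1$, choosing $\rho_0$ near $1$ makes $c<1$ throughout. This proves Theorem 2. ∎

## 5. APPROACH TO THE DE SITTER UNIVERSE

### 5.1. Global existence and decay

In class B, $-R=|L|^2+4a^2\ge6a^2$. By Section 3, the inequality $-R\ge6a^2$ also holds in class A outside type IX. Equation (5) therefore gives

$$3H^2=\mu+\sigma^2-\tfrac12R\ge\mu+\sigma^2+3a^2. \tag{29}$$

Suppose that $\mu\ge0$ and $H>0$. Using (29), the bound $|\Theta(k,k)-H|\le2\sigma/\sqrt3$ and the Cauchy–Schwarz inequality, we find

$$\theta+\Theta(\mathbf v,\mathbf v)-2\mathbf a\cdot\mathbf v\ge H\big(3+v^2-2v\sqrt{1+v^2}\big)\ge H(2-v^2)\ge H.$$

Thus $\dot\mu\ge HE\Gamma^2>0$ by (10). After increasing $t_0$ slightly, we may assume that $\mu_0=\mu(t_0)>0$. A continuity argument then gives $\mu\ge\mu_0$ and $3H^2\ge\mu_0$ for as long as the solution exists. Also $\rho\ge\mu\ge\mu_0$.

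Put $\nu=1-\mu$. We have $E\Gamma^2=\nu+\rho^{-\beta}-1$ and $0<1-\rho\le\nu$. Hence

$$\nu\le E\Gamma^2\le C\nu,\qquad\lambda=1+O(\nu),\qquad\dot\nu\le-H\nu.$$

It follows that $\nu\le C/\ell$.

Following Wald [7], let $Z=3H^2-1=\sigma^2-\frac12R-\nu$. Equation (7) gives $\dot Z\le-2HZ+CH\nu$, so $(\ell^2Z)^{\cdot}\le C\dot\ell$. Consequently,

$$\nu+|Z|+\sigma^2+|R|\le C/\ell. \tag{30}$$

In particular, $\Theta$ and $a$ are bounded. On finite intervals, the metric and its inverse are bounded, as are $D$, $1/D$ and $|P|$.

It remains to control the gas. By (3), $\mu\ge0$ implies $v^2\le\rho^{1+\beta}$, which is $c^2v^2\le\beta$. For $\beta<1$ this keeps the solution away from the locus $c^2v^2=1$. Moreover,

$$|P|\ge Dn^{\beta-1}v.$$

This bounds $n$ below when $v\ge\frac12$, while $n\ge D/2$ when $v\le\frac12$. Thus $\Gamma=D/n$ is bounded on finite intervals. For $\beta=1$ and $v=0$, we simply have $n=D$. The solution therefore exists for all $t\ge t_0$.

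Since $H\ge\sqrt{\mu_0/3}$, the decay in (30) is exponential. Hence $\Theta-I/\sqrt3$ is integrable in time, and $e^{-2t/\sqrt3}g_{ij}$ has a positive definite limit.

At late times $\Theta$ is positive definite. Along a future causal geodesic with affine parameter $\tau$, it follows that $d^2t/d\tau^2\le0$ at those times. The slices are complete, so $t\to\infty$ along every inextendible such geodesic. This requires $\tau\to\infty$, which proves completeness.

### 5.2. Sharpness

For a tilted solution existing for all time with $H>0$ and $\mu>0$, equations (8), (29) and (30) give

$$D\asymp\ell^{-3},\qquad|P|\asymp\ell^{-1}. \tag{31}$$

If $\alpha=1$, however, $|P|=Dv/\rho\le D/\mu_0$, which contradicts (31). Thus zero tilt is necessary for global existence in that case.

Now let $\alpha>1$ and $\delta>0$. A state with $c^2v^2=1$ has

$$\rho^{1+\beta}=\beta v^2,\qquad\mu=-\Gamma^2\rho\,(1/\beta-1).$$

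Choose $v$ so small that $-\delta<\mu<0$. Take the flat type VII₀ metric with $N=\operatorname{diag}(N_0,N_0,0)$, and set

$$\mathbf v=ve_1,\qquad(\Theta_{11},\Theta_{22},\Theta_{33})=(H+2w,\,H-w,\,H-w),\qquad\Theta_{12}=\Theta_{13}=0,$$

$$\Theta_{23}=-\sqrt{|\mu|/2},\qquad w=\sqrt{H^2+|\mu|/6},\qquad N_0=J/\sqrt{|\mu|/2}.$$

The constraints hold. The right side of (9) is $B=-3H+v^2(H+2w)$, which is positive for small $H>0$.

Put $\Delta=1-c^2v^2$. In the time variable defined by $dt=\Delta\,d\tau$, the evolution equations extend smoothly across $\Delta=0$. At the chosen state, (8) and (9) give $n'=nB$ and $v'=-B/(\Gamma^2v)$, where a prime denotes $d/d\tau$. Therefore

$$\Delta'=-B(1-\beta)\Big(1+\frac1{\beta v^2}\Big)<0.$$

Repeat the construction with a slightly larger $\rho$. The new data have $\Delta>0$, $H>0$ and $-\delta<\mu<0$. Their solution reaches $\Delta=0$ in finite time, with $\dot n\to+\infty$.

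The spacetime scalar curvature $\rho-3p$ then has an unbounded derivative along the normal geodesics, so the solution cannot be continued smoothly. This completes the proof of Theorem 3. ∎

## 6. DISCUSSION

Theorems 1 and 2 determine exactly for which Bianchi types phantom GCG avoids the Big Smash. The conclusion of [4–6] extends to all of class A, with no restriction on shear, tilt or rotation. It fails on an open set of data in every class B type. Bounded density and pressure are therefore not enough to prevent a Big Smash.

The comoving Type I model of [6] has $\mu=\rho>0$ and is covered by Theorem 3, without any postulated law for $H$. In the original units, the limiting density is $\rho_\infty=(-\omega_0)^{\alpha/(1+\alpha)}\rho_0$, where $\omega_0$ and $\rho_0$ now denote present values. This confirms the limit found in [6]. The Einstein equations force exponential growth of the scale factor, however, so the power law assumed there cannot hold at late times.

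The singularity of Theorem 2 is directional. The direction $e_1$ contracts, while transverse areas grow fast enough to make the volume diverge. It differs from the Type I rips of [15], which are driven by anisotropic pressures and have divergent density.

Finite rest-frame density together with divergent tilt is characteristic of the whimper singularities of Ellis and King [16], which are the closest precedent. For ordinary matter, Siklos [17] showed that whimpers are not generic. Here the behaviour is stable under all homogeneous perturbations, and the volume diverges.

This singularity also differs from the effect found by Coley, Hervik and Lim [18], in which accelerated fluid observers reach infinity in finite proper time within an asymptotically de Sitter universe. That effect does occur under Theorem 3. For nonzero tilt, (31) gives $\Gamma^{1-\beta}v\asymp\ell^{3\beta-1}$. Thus the tilt decays for $\alpha>3$. For $1<\alpha<3$, the factor $\Gamma$ grows exponentially and the fluid lines have finite future length, although all causal geodesics are future complete.

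All results here assume spatial homogeneity. Theorem 1 does not exclude other endings, such as recollapse or the breakdown in Section 5.2. Whether the class B singularity survives inhomogeneous perturbations is left open.
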